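\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\kk}{\mathbb{K}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tX}{\widetilde{X}}
\DeclareMathOperator{\fpt}{fpt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[$F$-pure thresholds of ladder determinantal rings]{$F$-pure thresholds of ladder determinantal rings and Grassmannian Schubert varieties}
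\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $F$-pure threshold is the analog in characteristic $p$ of the log canonical threshold. We compute it for the maximal ideal of every one-sided mixed ladder determinantal ring, and hence at every point of every Schubert variety in a Grassmannian. The answer is an explicit integer which does not depend on $p$. We also find all test ideals of the maximal ideal, and its log canonical threshold in characteristic zero.

The proof constructs a Frobenius splitting of a space of quiver representations which preserves the ring of invariants. For determinantal rings cogenerated by a minor, where in general only bounds were known, our formula becomes a minimum over a symmetric group.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $R$ be a domain essentially of finite type over an algebraically closed field $\kk$ of characteristic $p>0$, and let $\mm$ be a maximal ideal. For $q=p^e$, write $\cC_e$ for the set of additive maps $\psi:R\to R$ satisfying $\psi(f^qg)=f\psi(g)$. A \textbf{Frobenius splitting} is a map in $\cC_1$ sending $1$ to $1$, and $R$ is \textbf{$F$-pure} if it has one. In that case the \textbf{$F$-pure threshold} of Takagi and Watanabe \cite{TW} is
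\[
\fpt(R)=\lim_{e\to\infty}\frac{\nu_e}{p^e},\qquad
\nu_e=\max\{\nu:\psi(\mm^\nu)\not\subseteq\mm\text{ for some }\psi\in\cC_e\}.
\]
Our rings are graded or local, and $\mm$ is always the distinguished maximal ideal. For graded Gorenstein rings the threshold can be read from the Hilbert series.

\begin{prop}[\cite{DSNB}]
If $R$ is standard graded and $F$-pure, then $\fpt(R)\le -a(R)$, where $a(R)$ is the $a$-invariant. Equality holds when $R$ is Gorenstein.
\end{prop}

Much less is known without the Gorenstein hypothesis. Singh, Takagi and Varbaro \cite{STV} showed that, for normal $R$, the number $-\nu_e$ is the degree of some generator of the $(q-1)$st anticanonical module. This determines the threshold when those modules are generated in a single degree, and gives $r\min(m,n)$ for $m\times n$ matrices of rank at most $r$. Chiba and Matsuda \cite{CM} treated Hibi rings, and Fong and Miyazaki \cite{FM} treated the Pl\"ucker coordinate rings of Grassmannian Schubert varieties.

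The last result concerns the vertex of the cone over a Schubert variety, and leaves open the threshold at points of the variety itself. Up to free variables, the local rings at these points are localizations of \textbf{one-sided mixed ladder determinantal rings}. These are defined by bounding the ranks of several North-West justified submatrices of a generic matrix, and their anticanonical modules can have generators in many degrees. Fong \cite{Fong} recently took up the problem for the determinantal rings cogenerated by a minor, which describe the most singular point of a Schubert variety. He obtained upper and lower bounds, and exact values in special cases.

We solve the problem for all one-sided mixed ladders. Suppose that the $i$th submatrix has size $a_i\times b_i$ and rank at most $r_i$, and let $\alpha_i$ and $\beta_i$ be the successive differences of the sequences $a_i-r_i$ and $b_i-r_i$. We prove that
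\begin{equation}\label{eq:main}
\fpt(R)=\dim R-\max_u\Big(\sum_i\big(\alpha_i(r_i-u_i)+\beta_iu_i\big)-\varepsilon(u)\Big).
\end{equation}
Here $u$ runs over the integer vectors with $0\le u_i\le r_i$ and $u_{i-1}-u_i\le\alpha_i$, and $\varepsilon$ is the piecewise quadratic function in Definition \ref{def:phi}. For the ring cogenerated by an $r\times r$ minor, this simplifies to
\[
\fpt(R)=\min_{w\in S_r}\Big(\inv(w)+\sum_{l=1}^r\min(x_l,y_{w(l)})\Big),
\]
where $x$ and $y$ are read from the row and column indices of the minor. Fong's upper bound is the term of the identity permutation, and we determine exactly when it is attained.

Anticanonical sections on a ladder determinantal variety are semi-invariants of a framed quiver of type $A$. The upper bound in \eqref{eq:main} holds because a splitting cannot vanish too much along a quiver locus. For the lower bound, we build one splitting which vanishes as much as possible along all of the relevant loci at once. The sections are arranged as follows.

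\begin{itemize}
\item Section \ref{sect:quotient} presents each ladder determinantal variety as a quotient of a vector space, and introduces the valuations that we need. The geometry here is classical. The resolution is of the kind used by Kempf and Laksov \cite{KL}, the quotient is the realization theory of time-varying linear systems \cite{DV}, and $\varepsilon$ is Schofield's generic $\Ext$ \cite{Schofield}.
\item Section \ref{sect:splitting} contains the two main steps. We show that a splitting given by a product of minors preserves the ring of invariants, although the product itself is not semi-invariant (Proposition \ref{prop:splitting}). We then convert vanishing on the nullcone into membership in powers of $\mm$ (Proposition \ref{prop:nullcone}).
\item In Section \ref{sect:application} we deduce \eqref{eq:main} and a formula for all test ideals of $\mm$ (Theorem \ref{thm:main}), together with the consequences for Schubert varieties and for characteristic zero.
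\item Section \ref{sect:combinatorics} restates the answer in terms of lace diagrams, and specializes it to rings cogenerated by a minor (Theorem \ref{thm:cogenerated}).
\end{itemize}

\begin{rmk}
The paper \cite{Fong} also considers symmetric and skew-symmetric matrices. We do not treat those cases, or two-sided ladders. The threshold of a determinantal \emph{ideal} in its polynomial ring is a different invariant, for which see \cite{MSV}, \cite{HV}.
\end{rmk}

\section{Ladder determinantal varieties as quotients}\label{sect:quotient}

In this section the algebraically closed field $\kk$ may have any characteristic. We write $[n]=\{1,\dots,n\}$ and $x_+=\max(x,0)$, and $\mult_z$ denotes the order of vanishing at a point $z$ of a smooth variety. The following notation remains in force for the rest of the paper.

\begin{itemize}
\item A \textbf{ladder datum} consists of nonnegative integers $a_1\le\dots\le a_k$, $b_1\ge\dots\ge b_k$ and $r_1,\dots,r_k$ such that, with $a_0=r_0=b_{k+1}=r_{k+1}=0$, the numbers
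\[
\alpha_i=(a_i-r_i)-(a_{i-1}-r_{i-1}),\qquad \beta_i=(b_i-r_i)-(b_{i+1}-r_{i+1})
\]
are positive for $i\in[k]$.

\item The variety $X$ consists of the arrays $M$ indexed by $\bigcup_i[a_i]\times[b_i]$ whose submatrix $M_{[i]}$ on $[a_i]\times[b_i]$ has rank at most $r_i$ for every $i$. The corresponding minors generate a prime ideal \cite{Fulton}, \cite{GM}. We let $R=\kk[X]$, with homogeneous maximal ideal $\mm$. Positivity of $\alpha_i$ and $\beta_i$ only serves to discard redundant rank conditions, so every one-sided mixed ladder determinantal ring is a polynomial ring over some such $R$. We assume that some $r_i$ is positive, since otherwise $X$ is a point.

\item Let $E_i$ have a basis indexed by the rows in $(a_{i-1},a_i]$, and let $E'_i$ have a basis indexed by the columns in $(b_{i+1},b_i]$. Call their dimensions $m_i$ and $n_i$, so that
\[
\alpha_i=m_i+r_{i-1}-r_i,\qquad\beta_i=n_i+r_{i+1}-r_i.
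\]
An array $M$ is a family of maps $M_{ji}:E_i\to E'_j$ for $i\le j$. We regard $M_{[i]}$ as a map from $E_{\le i}=E_1\oplus\dots\oplus E_i$ to $E'_i\oplus\dots\oplus E'_k$.

\item Put $V_i=\kk^{r_i}$. Let $Z$ be the vector space of all tuples of maps
\[
A_i:V_i\to V_{i+1},\qquad B_i:E_i\to V_i,\qquad C_i:V_i\to E'_i,
\]
and let $S=\kk[Z]$. The group $G=\prod_iGL(V_i)$ acts on $Z$, and the formula $M_{ji}=C_jA_{j-1}\cdots A_iB_i$ defines a $G$-invariant map $\mu:Z\to X$. Let $Z^c$ be the open set on which every $(A_{i-1},B_i):V_{i-1}\oplus E_i\to V_i$ is surjective.

\item We grade $S$ by the degree in the entries of the $C_i$. Thus $\kk^*$ acts on $Z$ by scaling the $C_i$, and $\mu^*$ preserves degrees. Let $dz$ be the standard volume form on $Z$. For $N\ge0$, put
\[
\cA_N=\{\sigma\in S:\ \sigma\,(dz)^{-N}\text{ is $G$-invariant}\}.
\]
\end{itemize}

\begin{prop}\label{prop:quotient}
There are a smooth variety $\tX$, a proper map $\pi:\tX\to X$, and a principal $G$-bundle $\rho:Z^c\to\tX$ with $\pi\rho=\mu$, having the following properties.
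\begin{enumerate}
\item The map $\pi$ is an isomorphism outside closed sets of codimension at least two in $\tX$ and in $X$.
\item We have $R=S^G$ and $\dim R=\sum_ir_i(\alpha_i+n_i)$.
\item Pullback along $\rho$ identifies $H^0(\tX,\omega_{\tX}^{-N})$ with $\cA_N\,(dz)^{-N}$, compatibly with products and with the action of $\kk^*$.
\end{enumerate}
\end{prop}

We prove this in Section \ref{ssect:resolution}, after recalling the connection with Schubert varieties.

\begin{ex}\label{ex:hook}
Let $0<r<h<n$, and take $a=(h,n)$, $b=(n,h)$ and $r_1=r_2=r$. The ladder is the hook formed by the first $h$ rows and the first $h$ columns of an $n\times n$ matrix, and each arm has rank at most $r$. The $h\times h$ corner is $C_2A_1B_1$, and the remaining parts of the arms are $C_1B_1$ and $C_2B_2$. Here $\alpha=(h-r,n-h)$, $\beta=(n-h,h-r)$ and $\dim R=r(2n-r)$.
\end{ex}

\subsection{Schubert varieties and a small resolution}\label{ssect:resolution}

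A Schubert variety in the Grassmannian $Gr(d,n)$, other than the whole Grassmannian, has the form
\[
Y=\{W:\dim(W\cap F_i)\ge c_i\text{ for }i\in[k]\}.
\]
Here $F_1\subset\dots\subset F_k$, $0<c_1<\dots<c_k$, and $\dim F_1-c_1<\dots<\dim F_k-c_k<n-d$. To a point $W\in Y$ we attach the numbers
\begin{equation}\label{eq:datum}
a_i=\dim(W\cap F_i),\qquad b_i=n-\dim(W+F_i),\qquad r_i=a_i-c_i.
\end{equation}
They form a ladder datum, because $a_i-r_i=c_i$ and $b_i-r_i=n-d-(\dim F_i-c_i)$.

\begin{lem}\label{lem:patch}
The point $W$ has an open neighborhood in $Y$ isomorphic to the product of $X$ with an affine space, with $W$ at the origin. Every ladder datum arises in this way.
\end{lem}

\begin{proof}
Choose a complement $W'$ to $W$ such that $F_i=(F_i\cap W)\oplus(F_i\cap W')$ for all $i$. The graphs of linear maps $W\to W'$ form an open subset of $Gr(d,n)$. The intersection of such a graph with $F_i$ is isomorphic to the kernel of the induced map $F_i\cap W\to W'/(F_i\cap W')$. In adapted bases this map is an $a_i\times b_i$ North-West submatrix, which proves the first claim. For the second, take $\dim W=a_k$ and $\dim W'=b_1$, and let $F_i$ be spanned by the first $a_i$ basis vectors of $W$ and the last $b_1-b_i$ of $W'$.
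\end{proof}

Schubert varieties are normal, and in characteristic $p$ their local rings are strongly $F$-regular \cite{BK}, \cite{LRT}. So $R$ is normal, and in characteristic $p$ every nonzero $c\in R$ is sent to $1$ by a map in some $\cC_e$.

\begin{proof}[Proof of Proposition \ref{prop:quotient}]
Let $\tX$ be the variety of pairs $(K_\bullet,M)$, where $K_1\subset\dots\subset K_k$, the subspace $K_i\subseteq E_{\le i}$ has codimension $r_i$, and $K_i\subseteq\ker M_{[i]}$. The flags $K_\bullet$ form a tower of Grassmann bundles. Over this tower, $\tX$ is the vector bundle $\bigoplus_i\Hom(E_{\le i}/K_i,E'_i)$. Hence $\tX$ is smooth and irreducible, and the projection $\pi$ to $X$ is proper.

At a point of $Z^c$, the maps $A$ and $B$ give surjections $E_{\le i}\to V_i$. Taking $K_i$ to be their kernels defines $\rho$. Conversely, a point of $\tX$ together with isomorphisms $E_{\le i}/K_i\cong V_i$ determines $A$, $B$ and $C$. So $Z^c$ is the bundle of such isomorphisms, which is a principal $G$-bundle.

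Let $X^\circ\subseteq X$ be the open set where $\rank M_{[i]}=r_i$ for all $i$. Over it $K_i=\ker M_{[i]}$ is forced, and $\pi$ is an isomorphism. Let $Z^\circ\subseteq Z^c$ be the open set where every $(A_i,C_i):V_i\to V_{i+1}\oplus E'_i$ is also injective. There $M_{[i]}$ is a surjection onto $V_i$ followed by an injection, so $\mu(Z^\circ)\subseteq X^\circ$. Each condition defining $Z^\circ$ in $Z$ is vacuous or fails in codimension $\alpha_i+1$ or $\beta_i+1$. Thus $\tX\setminus\pi^{-1}(X^\circ)$ has codimension at least two. As $X$ is irreducible, $\pi$ is birational and surjective, and (1) follows.

By normality, $S^G=\cO(Z^c)^G=\cO(\tX)=\cO(X^\circ)=R$. Counting $\dim Z-\dim G$ completes (2). Finally, the relative tangent bundle of $\rho$ is $\cO\otimes\operatorname{Lie}(G)$, and $G$ acts trivially on the top exterior power of $\operatorname{Lie}(G)$. Therefore $\rho^*\omega_{\tX}\cong\omega_{Z^c}$ equivariantly for $G\times\kk^*$. This gives (3), since $\cO(Z^c)=S$.
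\end{proof}

\subsection{Quiver loci and two families of valuations}\label{ssect:loci}

From now on $u=(u_1,\dots,u_k)$ denotes an integer vector with $0\le u_i\le r_i$, and $s_i=r_i-u_i$. We set $u_i=s_i=0$ for $i=0,k+1$.

\begin{defn}\label{def:phi}
The vector $u$ is \textbf{admissible} if $u_{i-1}-u_i\le\alpha_i$ for all $i\in[k]$, or equivalently if $s_i\le s_{i-1}+m_i$. We put
\begin{align*}
\varepsilon(u)&=\sum_{1\le i<j\le k}\big(\min(u_i,\dots,u_{j-1})-u_j\big)_+\big(\min(s_{i+1},\dots,s_j)-s_i\big)_+,\\
\Phi(u)&=\dim R-\sum_i(\alpha_is_i+\beta_iu_i)+\varepsilon(u).
\end{align*}
\end{defn}

By Proposition \ref{prop:quotient}(2), we can also write
\begin{equation}\label{eq:phi}
\Phi(u)=\varepsilon(u)+\sum_in_ir_i+\sum_i(\alpha_i-\beta_i)u_i.
\end{equation}

Let $U_i\subseteq V_i$ be spanned by the first $u_i$ basis vectors, and $U'_i$ by the last $s_i$. We use two coordinate subspaces of $Z$:
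\begin{align*}
Z_u&=\{A_iU_i\subseteq U_{i+1}\text{ for all }i\},\\
\cN_u&=\{A_iU'_i\subseteq U'_{i+1},\ B_iE_i\subseteq U'_i,\ C_iU'_i=0\text{ for all }i\}.
\end{align*}
Let $o_u$ and $v_u$ be the orders of vanishing along $Z_u$ and $\cN_u$. On a monomial, each counts the variables that vanish on the subspace, and on a polynomial it is the minimum over the terms. We extend both to valuations of the fraction field of $S$. Note that $\cN_u$ lies in the \textbf{nullcone} $\mu^{-1}(0)$.

The set $\Omega_u=G\cdot Z_u$ is closed and irreducible, since $Z_u$ is stable under a parabolic subgroup. It is the locus where the quiver representation
\[
A=(V_1\to V_2\to\dots\to V_k)
\]
has a subrepresentation of dimension vector $u$.

We recall the standard facts about these representations \cite{ADF}, \cite{KMS}. The indecomposables $\kk_I$ are indexed by the intervals $I\subseteq[k]$. So the $G$-orbits of tuples $A$ correspond to \textbf{lace diagrams}, which for us are multisets $\Lambda$ of intervals covering each $i$ exactly $r_i$ times. The ordered pair $I=[i,j]$, $J=[i',j']$ is \textbf{linked} if $i<i'\le j+1\le j'$. The space $\Ext^1(\kk_I,\kk_J)$ has dimension one for linked pairs and is zero otherwise. The orbit of $A$ has codimension $\dim\Ext^1(A,A)$, which is the number $\lk(\Lambda)$ of linked pairs in its diagram.

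\begin{lem}\label{lem:codim}
The locus $\Omega_u$ has codimension $\varepsilon(u)$ in $Z$. At a general point of $\Omega_u$,
\begin{equation}\label{eq:rank}
\rank A_i=\min(r_i,\,r_{i+1},\,s_i+u_{i+1}).
\end{equation}
If $u$ is admissible, then $\Omega_u$ meets $Z^c$.
\end{lem}

\begin{proof}
Let $A'$ and $A''$ be general representations of dimensions $u$ and $s$. The composite from $i$ to $j$ in $A'$ has rank $\min(u_i,\dots,u_j)$, and similarly for $A''$. So the first factor of the $(i,j)$ term of $\varepsilon(u)$ counts the intervals of $A'$ which contain $i$ and end at $j-1$. The second factor counts the intervals of $A''$ which start at $i+1$ and contain $j$. Hence $\varepsilon(u)=\dim\Ext^1(A',A'')$.

Consider the action map $G\times Z_u\to Z$ at a point $(1,z)$ with $A=A'\oplus A''$. The cokernel of its differential is the cokernel of the usual map
\[
\textstyle\bigoplus_i\Hom(U_i,U'_i)\longrightarrow\bigoplus_i\Hom(U_i,U'_{i+1}),
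\]
which is $\Ext^1(A',A'')$. Thus $\Omega_u$ has codimension at most $\varepsilon(u)$.

Conversely, if $A$ has a subrepresentation $U$ of dimension $u$, then $\Ext^1(A,A)$ surjects onto $\Ext^1(U,A/U)$, because $\Ext^2$ vanishes. The latter space has dimension at least $\varepsilon(u)$ by semicontinuity. As there are finitely many orbits of tuples $A$, the codimension is at least $\varepsilon(u)$.

Equation \eqref{eq:rank} gives the largest rank of a matrix with an $s_{i+1}\times u_i$ block of zeros. For admissible $u$ it implies $\rank A_{i-1}\ge r_i-m_i$, so a general choice of the $B_i$ gives a point of $Z^c$.
\end{proof}

For admissible $u$, we obtain an irreducible closed subvariety $\widetilde\Omega_u=\rho(\Omega_u\cap Z^c)$ of codimension $\varepsilon(u)$ in $\tX$.

\begin{lem}\label{lem:valuations}
Let $\sigma\in\cA_N$ be nonzero.
\begin{enumerate}
\item If $u$ is admissible, then $o_u(\sigma)$ is the order of vanishing along $\widetilde\Omega_u$ of the corresponding section of $\omega_{\tX}^{-N}$.
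\item If $\sigma$ is homogeneous, then
\[
v_u(\sigma)=o_u(\sigma)+\deg\sigma+N\sum_i(\alpha_i-\beta_i)u_i.
\]
\end{enumerate}
\end{lem}

\begin{proof}
The function $z\mapsto\mult_z\sigma$ is $G$-invariant, so its general value on $\Omega_u$ is its general value $o_u(\sigma)$ on $Z_u$. Pullback along the smooth map $\rho$ preserves multiplicities, and this gives (1).

For (2), call a variable \emph{incoming} if its target is a basis vector of some $U_i$ and its source is not, and \emph{outgoing} in the opposite case. On a monomial, $v_u$ counts the incoming variables and the entries of the $C_i|_{U'_i}$. The sum $o_u+\deg$ counts the outgoing variables and the same entries of the $C_i$. So $v_u-o_u-\deg$ is the weight of the monomial for the one-parameter subgroup of $G$ which scales the $U_i$. Every term of $\sigma$ has $N$ times the weight of the product of all variables, and that product has weight
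\[
\sum_iu_i(s_{i-1}+m_i-s_{i+1}-n_i)=\sum_iu_i(r_{i-1}+m_i-r_{i+1}-n_i)=\sum_i(\alpha_i-\beta_i)u_i.\qedhere
\]
\end{proof}

\section{A Frobenius splitting and its vanishing on the nullcone}\label{sect:splitting}

Now let $\kk$ have characteristic $p$. We first recall the duality between $\cC_e$ and anticanonical sections \cite[\S1.3]{BK}. If $y_1,\dots,y_d$ are local parameters at a point of a smooth variety, or the variables of a polynomial ring, then every function is uniquely a sum $\sum_ag_a^py^a$ over $a\in\{0,\dots,p-1\}^d$. The \textbf{trace} $\Tr$ sends it to $g_{(p-1,\dots,p-1)}$. A section $\bar\sigma\,(dy)^{1-q}$ of $\omega^{1-q}$ defines the map $f\mapsto\Tr^e(\bar\sigma f)$. This does not depend on the coordinates, and every $q^{-1}$-linear endomorphism of the structure sheaf comes from a unique section.

Since $R$ is normal, Proposition \ref{prop:quotient} therefore gives a bijection
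\[
\cA_{q-1}\longrightarrow\cC_e,\qquad\sigma\mapsto\psi_\sigma.
\]
Each $\psi_\sigma$ extends to the function field $\kk(X)$ and preserves $\cO_{\tX}$. The local formula shows that
\begin{equation}\label{eq:rules}
\psi_\sigma(f)=\psi_{\sigma'}\Big(\frac{\sigma}{\sigma'}f\Big)\quad(\sigma'\ne0),\qquad
(\psi_\sigma)^e=\psi_{\sigma^{(q-1)/(p-1)}}\quad(\sigma\in\cA_{p-1}).
\end{equation}

\begin{prop}\label{prop:splitting}
There is a Frobenius splitting $\varphi=\psi_{\sigma_0}$ of $R$ such that, for every admissible $u$,
\begin{enumerate}
\item $p\,v_u(\varphi(f))\ge v_u(f)$ for all $f\in\kk(X)$, and
\item $v_u(\sigma_0)=(p-1)\Phi(u)$.
\end{enumerate}
\end{prop}

To construct $\varphi$, adjoin to $S$ the entries of new generic matrices $D_i:E_{i+1}\to E'_i$ for $1\le i<k$, fixed by $G$. Call the resulting polynomial ring $\widehat S$. Each of its variables occurs exactly once in the matrices
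\[
H_0=B_1,\qquad H_i=\begin{bmatrix}C_i&D_i\\A_i&B_{i+1}\end{bmatrix}\quad(1\le i<k),\qquad H_k=C_k.
\]
Each maximal diagonal of $H_i$, running from North-West to South-East, is the main diagonal of a square submatrix with consecutive rows and columns. Let $P$ be the product of the determinants of all these submatrices, over all $i$, and define
\[
\widehat\varphi:\widehat S\to\widehat S,\qquad\widehat\varphi(f)=\Tr(P^{p-1}f).
\]

Products of minors of this kind are a familiar source of splittings \cite{CH}, \cite{Knutson}. Part (3) of the next lemma is the defining identity of Mathieu's canonical splittings \cite{Mathieu}, \cite[Chapter 4]{BK}, and our use of it is close in spirit to the Frobenius contraction of \cite{GK}.

\begin{lem}\label{lem:blocks}
\leavevmode
\begin{enumerate}
\item We have $\widehat\varphi(1)=1$, and $\widehat\varphi$ commutes with scaling any row or column of any $H_i$.
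\item Choose a rectangle, possibly empty, in the South-West or North-East corner of each $H_i$. Let $w$ be the order of vanishing in the variables of these rectangles. Then $p\,w(\widehat\varphi(f))\ge w(f)$.
\item For $t\in\kk$, let $g_t$ be the automorphism of $\widehat S$ which adds $t$ times a row of one $H_i$ to an adjacent row, or does the same for columns. Write $g_tf=\sum_nt^n\partial_n(f)$. Then $\widehat\varphi\,\partial_{pn}=\partial_n\widehat\varphi$ for all $n\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Pi$ be the product of all variables. For a lexicographic order which reads each $H_i$ row by row, the leading term of $P$ is $\Pi$. The only monomial of the total degree of $P^{p-1}$ with nonzero trace is $\Pi^{p-1}$, so $\widehat\varphi(1)=1$. Scaling a row or column multiplies $P$ and the volume form by the same factor. This proves (1).

A corner rectangle meets one of our $l\times l$ submatrices in a corner of the same kind, say of size $x\times y$. Every term of the determinant contains at least $(x+y-l)_+$ variables from this corner, and the diagonal term contains exactly that many. Hence $w(P)=w(\Pi)$. If a monomial $\xi$ occurs in $\widehat\varphi(f)$, then $\xi^p\Pi^{p-1}$ occurs in $P^{p-1}f$, and (2) follows.

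For (3), suppose that $g_t$ adds a multiple of row $j'$ to row $j$. A factor of $P$ can change only if it uses row $j$ but not row $j'$. If $j'=j+1$, its diagonal must end in row $j$ and the last column. If $j'=j-1$, its diagonal must start in row $j$ and the first column. So at most one factor changes, and it changes linearly in $t$. The same holds for columns. We may thus write $g_{-t}(P^{p-1})=\sum_{j<p}t^jP_j$, with $P_0=P^{p-1}$.

Since $g_t$ preserves the volume form, it commutes with $\Tr$, and so
\[
\widehat\varphi(g_tf)=g_t\Tr\big(g_{-t}(P^{p-1})f\big).
\]
Putting $t=\theta^p$, we find that for all $\theta\in\kk$,
\[
\sum_n\theta^n\,\widehat\varphi(\partial_nf)=\sum_n\sum_{j<p}\theta^{pn+j}\,\partial_n\Tr(P_jf).
\]
Now compare the coefficients of $\theta^{pn}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:splitting}]
We claim that $\widehat\varphi$ preserves $\widehat S^G$. Consider an elementary matrix in $GL(V_i)$ whose off-diagonal entry $t$ is adjacent to the diagonal. It acts by a row operation on $H_{i-1}$ and a column operation on $H_i$. Write this action as $g'_tg''_{-t}$, where $g'$ and $g''$ commute and are as in Lemma \ref{lem:blocks}(3). A polynomial $f$ is fixed for all $t$ if and only if $g'_tf=g''_tf$ for all $t$, that is, $\partial'_nf=\partial''_nf$ for all $n$. In that case
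\[
\partial'_n\widehat\varphi(f)=\widehat\varphi(\partial'_{pn}f)=\widehat\varphi(\partial''_{pn}f)=\partial''_n\widehat\varphi(f),
\]
so $\widehat\varphi(f)$ is fixed too. By Lemma \ref{lem:blocks}(1), $\widehat\varphi$ also preserves invariance under diagonal matrices. These two kinds of matrices generate $G$, which proves the claim.

For $f\in R=S^G$, let $\varphi(f)$ be obtained from $\widehat\varphi(f)$ by setting all $D_i$ equal to zero. By the claim, $\varphi$ is a Frobenius splitting of $R$. Write $\varphi=\psi_{\sigma_0}$. Scaling the rows indexed by the $E'_i$ shows that $\varphi$ commutes with $\kk^*$. Thus $\sigma_0\,(dz)^{1-p}$ is $\kk^*$-invariant, which means that $\sigma_0$ is homogeneous of degree
\begin{equation}\label{eq:degree}
\deg\sigma_0=(p-1)\sum_in_ir_i.
\end{equation}

The variables of $H_i$ counted by $o_u$ are those in its first $u_i$ columns and last $s_{i+1}$ rows. Those counted by $v_u$, together with $D_i$, lie in the remaining columns and the remaining rows, and fill a North-East corner. Setting $D_i=0$ only deletes terms, so Lemma \ref{lem:blocks}(2) gives
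\begin{equation}\label{eq:compatible}
p\,o_u(\varphi(f))\ge o_u(f),\qquad p\,v_u(\varphi(f))\ge v_u(f)
\end{equation}
for $f\in R$. These extend to $\kk(X)$ because $\varphi(f/g)=\varphi(fg^{p-1})/g$. This proves (1).

By Lemma \ref{lem:valuations}(2), \eqref{eq:phi} and \eqref{eq:degree}, part (2) is equivalent to
\[
o_u(\sigma_0)=(p-1)\varepsilon(u).
\]
This is the condition of maximal multiplicity from \cite{LMP}, and we check it locally. Let $\varepsilon=\varepsilon(u)$. At a smooth point of $\widetilde\Omega_u$, choose parameters $y_1,\dots,y_d$ on $\tX$ such that the ideal of $\widetilde\Omega_u$ is $\pp=\langle y_1,\dots,y_\varepsilon\rangle$. By Lemma \ref{lem:valuations}(1), $o_u$ is the $\pp$-adic order, both on functions and on anticanonical sections.

Write the local equation of $\sigma_0$ as $\bar\sigma=\sum_ag_a^py^a$. Then $g_a=\varphi\big(\prod_jy_j^{p-1-a_j}\big)$, so \eqref{eq:compatible} gives
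\[
p\,o_u(g_a)\ge(p-1)\varepsilon-(a_1+\dots+a_\varepsilon).
\]
Every summand of $\bar\sigma$ therefore has order at least $(p-1)\varepsilon$. If $\bar\sigma$ had larger order, it would lie in $\langle y_1^p,\dots,y_\varepsilon^p\rangle$. We would then have $1=\varphi(1)=\Tr(\bar\sigma)\in\pp$, a contradiction.
\end{proof}

The next proposition says that, asymptotically, the valuations $v_u$ detect the $\mm$-adic order of an anticanonical section.

\begin{prop}\label{prop:nullcone}
Let $\sigma\in\cA_N$ and let $\lambda\ge0$ be real. If $v_u(\sigma)>\lambda$ for every admissible $u$, then $\sigma^n\in\mm^{\lceil\lambda n\rceil}\cA_{Nn}$ for all sufficiently large $n$.
\end{prop}

\begin{proof}
We may assume $\sigma\ne0$. Let $\nu>\lambda$ be the minimum of $v_u(\sigma)$ over admissible $u$.

\emph{Step 1: $v_u(\sigma)\ge\nu$ for every $u$, admissible or not.}
Suppose that $\mu(z)=0$. The images of the maps $E_{\le i}\to V_i$ form a subrepresentation of $A$ which contains the image of each $B_i$ and is killed by each $C_i$. Their dimensions satisfy $s_i\le s_{i-1}+m_i$. So $z\in G\cdot\cN_u$ for an admissible $u$, and $\mult_z\sigma\ge\nu$. Every $\cN_u$ lies in the nullcone, and the assertion follows.

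\emph{Step 2: $\sigma$ is integral over the ideal $\mm^\nu S$.}
By the valuative criterion \cite[Theorem 6.8.3]{HS}, it is enough to show that $\sigma\in\mm^\nu\cO$ for each discrete valuation ring $\cO$ between $S$ and its fraction field. Let $\varpi$ be a uniformizer, and write $\mm\cO=\varpi^h\cO$. View $A_i$, $B_i$ and $C_i$ as matrices over $\cO$. Let $\Gamma_i\subseteq\cO^{r_i}$ be the sum of $\varpi^h\cO^{r_i}$ and the image of $\cO\otimes E_{\le i}$. Then
\[
A_i\Gamma_i\subseteq\Gamma_{i+1},\qquad B_i(\cO\otimes E_i)\subseteq\Gamma_i,\qquad C_i\Gamma_i\subseteq\varpi^h\cO\otimes E'_i.
\]
A change of bases by $G(\cO)$ multiplies the value of $\sigma$ by a unit. So we may assume that
\[
\Gamma_i=\bigoplus_x\varpi^{\kappa_{i,x}}\cO,\qquad h\ge\kappa_{i,1}\ge\dots\ge\kappa_{i,r_i}\ge0.
\]
The $(y,x)$ entry of $A_i$ then has valuation at least $(\kappa_{i+1,y}-\kappa_{i,x})_+$. The entries in row $y$ of $B_i$ have valuation at least $\kappa_{i,y}$, and those in column $x$ of $C_i$ have valuation at least $h-\kappa_{i,x}$.

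For $j\in[h]$, define $u^j$ by $u^j_i=\#\{x:\kappa_{i,x}\ge j\}$. In each of the three cases, the lower bound just found is exactly the number of $j\in[h]$ for which the variable in question vanishes on $\cN_{u^j}$. So every monomial $\xi$ of $\sigma$, evaluated on our matrices, has valuation at least $\sum_jv_{u^j}(\xi)$. This is at least $h\nu$ by Step 1, as required.

\emph{Step 3: passing to semi-invariants.}
By Step 2 there is an $n_0$ such that $\sigma^n\in\mm^{\nu(n-n_0)}S$ for all $n\ge n_0$. Fix $l$ so large that $j=\nu(l-n_0)$ exceeds $\lambda l$.

Let $G$ act on a new variable $\zeta$ as it acts on $(dz)^{-1}$, so that $S[\zeta]^G=\bigoplus_i\cA_i\zeta^i$. If $f_1,\dots,f_b$ generate $\mm$, there is a $G$-equivariant surjection
\[
S[\zeta,T_1,\dots,T_b]\longrightarrow S[\zeta,\mm T],\qquad T_i\mapsto f_iT,
\]
where $G$ fixes $T$ and the $T_i$. Reductive groups are geometrically reductive \cite{Haboush}. Consequently, every invariant of the target has a positive power which is the image of an invariant of the source \cite[Lemma A.1.2]{MFK}.

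Apply this to the invariant $\sigma^l\zeta^{Nl}T^j$. Comparing coefficients, we get $d\ge1$ with $\sigma^{ld}\in\mm^{jd}\cA_{Nld}$. Hence $\sigma^n\in\mm^{jd\lfloor n/(ld)\rfloor}\cA_{Nn}$ for every $n$, and this exponent exceeds $\lambda n$ for large $n$.
\end{proof}

\section{Application to $F$-pure thresholds and test ideals}\label{sect:application}

For real $t\ge0$, the \textbf{test ideal} $\tau(\mm^t)$ is the smallest nonzero ideal $J$ of $R$ such that
\begin{equation}\label{eq:test}
\psi(\mm^{\lceil t(q-1)\rceil}J)\subseteq J\quad\text{for all }e\ge1\text{ and all }\psi\in\cC_e;
\end{equation}
see \cite{HY}, \cite{Schwede}. The values of $t$ at which it drops are the \textbf{$F$-jumping numbers} of $\mm$.

\begin{thm}\label{thm:main}
For every ladder datum and in every characteristic $p>0$,
\[
\fpt(R)=\min\{\Phi(u):u\text{ admissible}\}.
\]
Moreover, for every $t\ge0$,
\[
\tau(\mm^t)=\{f\in R:\ v_u(f)+\Phi(u)>t\text{ for all admissible }u\}.
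\]
The $F$-jumping numbers of $\mm$ are exactly the integers $t\ge\fpt(R)$.
\end{thm}

\begin{proof}
Let $t_0$ be the minimum of $\Phi$ over admissible vectors, and let $J_t$ be the ideal on the right side of the second formula. We first establish two facts.

Let $\psi=\psi_\sigma\in\cC_e$ and $n=(q-1)/(p-1)$. By \eqref{eq:rules}, we have $\psi(f)=\varphi^e(f\sigma/\sigma_0^n)$. Since $v_u(\sigma)\ge0$, Proposition \ref{prop:splitting} gives
\begin{equation}\label{eq:upper}
q\,v_u(\psi(f))\ge v_u(f)-(q-1)\Phi(u)\quad\text{for all admissible }u.
\end{equation}

Next, let $f\in J_t$, and choose $t'>t$ with $f\in J_{t'}$. By Proposition \ref{prop:splitting}(2), $v_u(f^{p-1}\sigma_0)>(p-1)t'$ for all admissible $u$. For large $e$ we have $t'(q-1)\ge tq$, so Proposition \ref{prop:nullcone} lets us write
\[
f^{q-1}\sigma_0^n=\sum_{j\ge1}g_j\sigma_j,\qquad g_j\in\mm^{\lceil tq\rceil},\quad\sigma_j\in\cA_{q-1}.
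\]
Applying the corresponding maps to $f$ yields
\begin{equation}\label{eq:lower}
f=\varphi^e(f^q)=\sum_{j\ge1}\psi_{\sigma_j}(g_jf).
\end{equation}

We now compute the threshold. An element of $R$ lies in $\mm$ if and only if $v_u$ is positive on it, and $v_u\ge\nu$ on $\mm^\nu$. So \eqref{eq:upper} shows that $\psi(\mm^\nu)\subseteq\mm$ whenever $\nu>(q-1)t_0$. Hence $\fpt(R)\le t_0$. If $0\le t<t_0$, then $1\in J_t$, and \eqref{eq:lower} shows that $\nu_e\ge tq$ for large $e$. Hence $\fpt(R)=t_0$.

The ideal $J_t$ contains a power of $\mm$, so it is nonzero. If $f\in J_t$ and $g\in\mm^{\lceil t(q-1)\rceil}$, then \eqref{eq:upper} gives
\[
q\,v_u(\psi(gf))\ge v_u(f)+(q-1)(t-\Phi(u))>q(t-\Phi(u)).
\]
Thus $J_t$ satisfies \eqref{eq:test}, and $\tau(\mm^t)\subseteq J_t$.

For the other inclusion, take a nonzero $c\in\tau(\mm^t)$. By strong $F$-regularity there is a map $\psi'\in\cC_{e'}$ with $\psi'(c)=1$. Let $q'=p^{e'}$. For $g\in\mm^{\lceil tq\rceil}$ and $\psi\in\cC_e$, condition \eqref{eq:test} gives
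\[
\psi(g)=\psi\psi'(g^{q'}c)\in\tau(\mm^t).
\]
By \eqref{eq:lower}, it follows that $J_t\subseteq\tau(\mm^t)$.

Finally, $J_t$ depends only on $\lfloor t\rfloor$, and it equals $R$ for $t<t_0$. Let $u$ be admissible with $\Phi(u)=t_0$, and take a point $z\in Z_u\cap Z^c$. If $i$ is the last index with $r_i>0$, then $n_i>0$, so we may arrange that $C_i\ne0$. Then $\mu(z)\ne0$, so some variable $x$ of $R$ has $o_u(x)=0$. By Lemma \ref{lem:valuations}(2), $v_u(x)=1$. For each integer $j\ge0$, the power $x^j$ therefore lies in $J_t$ exactly when $t<t_0+j$.
\end{proof}

\begin{ex}\label{ex:hook2}
Consider the hook of Example \ref{ex:hook}, and put $\kappa=n-2h+r$ and $c=u_1-u_2$. Then $\varepsilon(u)=(c_+)^2$ and $\Phi(u)=rn-\kappa c+(c_+)^2$, where $-r\le c\le\min(r,n-h)$. Since $\kappa<n-h$, we obtain
\[
\fpt(R)=\begin{cases}
r(n+\kappa)&\text{if }\kappa\le0,\\
rn-\lfloor\kappa^2/4\rfloor&\text{if }0\le\kappa\le2r,\\
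2hr&\text{if }\kappa\ge2r.
\end{cases}
\]
\end{ex}

\begin{rmk}
Admissibility cannot be dropped. Take $r=(4,4,4)$, $\alpha=(1,1,b)$ and $\beta=(b,1,1)$ with $b$ large. Then a minimizer has the form $u=(4,j,0)$, and up to an additive constant $\Phi(u)=16-4j+j^2$. The unrestricted minimum occurs at $j=2$, while admissibility requires $j\ge3$.
\end{rmk}

Localizing at $\mm$ does not change $\nu_e$. Adjoining a variable increases $\nu_e$ by $q-1$, because the maps on $R[y]$ are generated under premultiplication by the maps $\psi\otimes\Tr^e$. So \eqref{eq:main} remains true, as written, for polynomial rings over $R$. Together with Lemma \ref{lem:patch}, this gives the following result.

\begin{cor}\label{cor:schubert}
Let $W$ be any point of a Grassmannian Schubert variety $Y$, with ladder datum \eqref{eq:datum}. Then
\[
\fpt(\cO_{Y,W})=\dim Y-\max_{u\text{ admissible}}\Big(\sum_i(\alpha_is_i+\beta_iu_i)-\varepsilon(u)\Big).
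\]
\end{cor}

Here $\alpha$ and $\beta$ depend only on $Y$, and the point enters through the ranks $r_i$. When these are all zero, $W$ is a smooth point and both sides equal $\dim Y$.

Since $X$ need not be $\mathbb Q$-Gorenstein, in characteristic zero we use the multiplier ideals $\mathcal J(X,\mm^t)$ of de Fernex and Hacon \cite{dFH}. The \textbf{log canonical threshold} of $\mm$ is the supremum of those $t$ for which $\mathcal J(X,\mm^t)=R$.

\begin{cor}
Over $\mathbb C$, the log canonical threshold of $\mm$ is the minimum of $\Phi(u)$ over admissible $u$.
\end{cor}

\begin{proof}
By Proposition \ref{prop:quotient}, the anticanonical algebra of $X$ is $\bigoplus_N\cA_N$. This is the ring of invariants $S[\zeta]^G$ from the proof of Proposition \ref{prop:nullcone}, so it is finitely generated. Under this hypothesis, Chiecchio, Enescu, Miller and Schwede \cite{CEMS} proved that, for fixed rational $t$, the ideal $\mathcal J(X,\mm^t)$ reduces to $\tau(\mm^t)$ modulo all large primes. The reductions of $R$ are defined by the same minors, so Theorem \ref{thm:main} applies to them.
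\end{proof}

\section{On the combinatorics of the threshold}\label{sect:combinatorics}

This section gives two other forms of the formula.
\begin{itemize}
\item In Section \ref{ssect:lace} we trade the function $\varepsilon$ for a count of linked pairs of intervals.
\item In Section \ref{ssect:cogenerated} we show that, for a ring cogenerated by a minor, only the lace diagrams of permutations are needed.
\end{itemize}

\subsection{Lace diagrams}\label{ssect:lace}

Call a lace diagram \textbf{admissible} if, for each $i$, at most $m_i$ of its intervals start at $i$. This says that $\rank A_{i-1}\ge r_i-m_i$. Define the \textbf{weight} of an interval by
\[
\wt[i,j]=\max_{i-1\le h\le j}\big(\alpha_i+\dots+\alpha_h+\beta_{h+1}+\dots+\beta_j\big),
\]
and let $\wt(\Lambda)$ be the sum of the weights of the intervals of $\Lambda$.

\begin{prop}\label{prop:lace}
We have
\[
\fpt(R)=\min_{\Lambda\text{ admissible}}\big(\dim R-\wt(\Lambda)+\lk(\Lambda)\big).
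\]
If $u$ is an admissible vector with $\Phi(u)=\fpt(R)$, then the diagram of a general point of $\Omega_u$ attains the minimum.
\end{prop}

\begin{proof}
The subrepresentations of $\kk_{[i,j]}$ are the $\kk_{[h+1,j]}$ with $i-1\le h\le j$. By filtering a direct sum, one sees that the dimension vector of any subrepresentation is a sum of dimension vectors of subrepresentations of the summands. So if $A$ has diagram $\Lambda$, then $\wt(\Lambda)$ is the maximum of $\sum_i(\alpha_is_i+\beta_iu_i)$ over the dimension vectors $u$ of subrepresentations of $A$.

Suppose that $\Lambda$ is admissible and that $u$ attains this maximum. In the quotient representation, the map into the $i$th space has cokernel of dimension at most $m_i$, so $u$ is admissible. Lemma \ref{lem:codim} gives $\lk(\Lambda)\ge\varepsilon(u)$. Thus $\dim R-\wt(\Lambda)+\lk(\Lambda)\ge\Phi(u)$.

Conversely, let $u$ be admissible, and let $\Lambda$ be the diagram of a general point of $\Omega_u$. By Lemma \ref{lem:codim}, $\Lambda$ is admissible and $\lk(\Lambda)=\varepsilon(u)$. Thus $\dim R-\wt(\Lambda)+\lk(\Lambda)\le\Phi(u)$. Now apply Theorem \ref{thm:main}.
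\end{proof}

\subsection{Rings cogenerated by a minor}\label{ssect:cogenerated}

Let $\delta=[c_1,\dots,c_r\mid d_1,\dots,d_r]$ be a minor of a generic $m\times n$ matrix, and put $c_{r+1}=m+1$ and $d_{r+1}=n+1$. The ring $R_\delta$ \textbf{cogenerated} by $\delta$ is the quotient of the polynomial ring by the $l$-minors of the first $c_l-1$ rows and the $l$-minors of the first $d_l-1$ columns, for $l\in[r+1]$. Its dimension is $\sum_{l=1}^r(m-c_l+n-d_l+1)$; see \cite[Chapter 5]{BV}. For $l\in[r]$, define
\begin{align*}
x_l&=\min\{m-c_j+2j-r:\ l\le j\le r,\ c_{j+1}>c_j+1\},\\
y_l&=\min\{n-d_j+2j-r:\ l\le j\le r,\ d_{j+1}>d_j+1\}.
\end{align*}
An empty minimum is $\infty$. If both $c_r=m$ and $d_r=n$, we also allow $j=r$ in these minima.

\begin{thm}\label{thm:cogenerated}
In every characteristic $p>0$,
\[
\fpt(R_\delta)=\min_{w\in S_r}\Big(\inv(w)+\sum_{l=1}^r\min(x_l,y_{w(l)})\Big),
\]
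where $\inv(w)$ is the number of inversions of $w$.
\end{thm}

\begin{ex}
Take $m=n=6$ and $\delta=[1,3,4,5\mid1,3,4,5]$. The variety consists of the matrices of rank at most four whose first two rows, and whose first two columns, have rank at most one. Its dimension is $26$, and $x=y=(3,5,5,5)$. The identity contributes $18$, while $w=2134$ contributes $1+3+3+5+5=17$. Every other permutation contributes at least $17$, so $\fpt(R_\delta)=17$.
\end{ex}

\begin{proof}[Proof of Theorem \ref{thm:cogenerated}]
After deleting zero rows and columns, we may assume that $c_1=d_1=1$. The statement is invariant under transposition, so we may also assume that $d_r=n$ implies $c_r=m$. List the following triples $(a_i,b_i,r_i)$ in order:
\begin{itemize}
\item the \emph{row conditions} $(c_{j+1}-1,\,n,\,j)$, for those $j\in[r-1]$ with $c_{j+1}>c_j+1$, by increasing $j$;
\item the \emph{central condition} $(m,n,r)$, present only when $c_r<m$;
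\item the \emph{column conditions} $(m,\,d_{j+1}-1,\,j)$, for those $j\in[r-1]$ with $d_{j+1}>d_j+1$, by decreasing $j$.
\end{itemize}
These imply the other rank conditions defining $R_\delta$. If the list is empty, then $R_\delta$ is a polynomial ring and both sides equal $mn$. Otherwise the list is a ladder datum, and $R_\delta$ is a polynomial ring over the corresponding $R$. Proposition \ref{prop:lace} then holds with $R_\delta$ in place of $R$.

Let $g$ be the number of row conditions. Put $g'=g+1$ if the central condition is present, and $g'=g$ if it is absent. Then $n_i=0$ for $i<g'$, and $m_i=0$ for $i>g+1$.

\emph{Reduction to diagrams with no interval ending before $g'$.}
Let $u$ be an admissible minimizer of $\Phi$, and let $z$ be a general point of $\cN_u$. Let $W_i\subseteq V_i$ be the image of $E_{\le i}$ for $i\ge g'$, and let $W_i=A_i^{-1}(W_{i+1})$ for $i<g'$. These subspaces show that $z\in G\cdot\cN_{u'}$, where $u'_i=r_i-\dim W_i$. We have $u'_i\le u'_{i+1}$ for $i<g'$, and $\dim W_i\le\dim W_{i-1}+m_i$ for $i>g'$, so $u'$ is admissible. By Proposition \ref{prop:splitting},
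\[
(p-1)\Phi(u')=v_{u'}(\sigma_0)\le\mult_z\sigma_0=(p-1)\Phi(u).
\]
Hence $u'$ is a minimizer too. By \eqref{eq:rank}, the maps $A_i$ with $i<g'$ are injective at a general point of $\Omega_{u'}$. So the minimum in Proposition \ref{prop:lace} is attained by an admissible diagram in which no interval ends before $g'$.

\emph{These diagrams come from permutations.}
For $l\in[r]$, let $i(l)-1$ be the number of row conditions of rank less than $l$, and let $k-j(l)$ be the number of column conditions of rank less than $l$. For $w\in S_r$, put
\[
\Lambda_w=\{[i(l),j(w(l))]:l\in[r]\}.
\]
When $g'=g$ this may include copies of the empty interval $[g+1,g]$, which we ignore. Each $h\in[k]$ is covered $r_h$ times. There are $r_h-r_{h-1}\le m_h$ intervals starting at $h\le g$. If $g<k$, at most $r-r_g$ start at $g+1$, and $m_{g+1}=m-c_r+r-r_g$. So $\Lambda_w$ is an admissible lace diagram.

Conversely, take an admissible diagram with no interval ending before $g'$. No interval starts after $g+1$. So exactly $r_h-r_{h-1}$ intervals start at each $h\le g$, and exactly $r_h-r_{h+1}$ end at each $h>g'$. If $g'=g+1$, there are exactly $r$ intervals. If $g'=g$, then $c_r=m$, so admissibility allows at most $r$ intervals, and we add empty ones to make $r$. In both cases the left endpoints are the $i(l)$ and the right endpoints are the $j(l)$. Thus the diagram is some $\Lambda_w$.

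\emph{Evaluation.}
Two intervals $[i,j]$ and $[i',j']$ of $\Lambda_w$ are linked exactly when $i<i'$ and $j<j'$, and an empty interval never occurs in such a pair. The function $i(l)$ is weakly increasing and $j(l)$ is weakly decreasing, so $\lk(\Lambda_w)\le\inv(w)$. Equality holds if $w$ is increasing on each fiber of $i$ and $w^{-1}$ is increasing on each fiber of $j$. Every $\Lambda_w$ has a representative of this kind, namely the shortest element of the corresponding double coset.

It remains to compute the weights. For $0\le h\le k$, let
\[
\eta_h=m+n-r-(a_h-r_h)-(b_{h+1}-r_{h+1}).
\]
We have $a_{i(l)-1}-r_{i(l)-1}=c_l-l$ and $b_{j(l)+1}-r_{j(l)+1}=d_l-l$. The sums in the definition of weight telescope, giving
\[
\wt[i(l),j(l')]=m+n-r-(c_l-l)-(d_{l'}-l')-\min_{i(l)-1\le h\le j(l')}\eta_h.
\]
For an empty interval the right side is zero, as it should be.

If $h+1$ is a row or central condition of rank $j$, then $\eta_h=m-c_j+2j-r$. If $h$ is a column or central condition of rank $j$, then $\eta_h=n-d_j+2j-r$. When the central condition is absent, the one remaining value is $\eta_g=n-d_r+r$. Therefore the minimum in the last display is $\min(x_l,y_{l'})$. Summing over $l$, with $l'=w(l)$, we get
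\[
\dim R_\delta-\wt(\Lambda_w)=\sum_l\min(x_l,y_{w(l)}).\qedhere
\]
\end{proof}

In our notation, the bounds of \cite{Fong} for generic matrices read
\[
r\min(x_1,y_1)\le\fpt(R_\delta)\le\sum_l\min(x_l,y_l).
\]
In the example above they are $12$ and $18$, so neither is attained. Our last result removes the need to search through $S_r$, and decides when the upper bound is exact.

\begin{cor}\label{cor:path}
The threshold $\fpt(R_\delta)$ is the minimum of
\begin{equation}\label{eq:path}
\sum_{l\in I}x_l+\sum_{l\in J}y_l+\sum_{l=1}^r\big|\,\#(I\cap[l])+\#(J\cap[l])-l\,\big|
\end{equation}
over all $I,J\subseteq[r]$ with $\#I+\#J=r$. It equals $\sum_l\min(x_l,y_l)$ if and only if
\begin{equation}\label{eq:criterion}
\min(x_{l'},y_{l'})-\max(x_l,y_l)\le l'-l\quad\text{for all }l<l'.
\end{equation}
\end{cor}

\begin{proof}
In Theorem \ref{thm:cogenerated}, let $I$ be the set of $l$ for which we choose the term $x_l$, and let $J=w([r]\setminus I)$. The least number of adjacent transpositions carrying a set $\{i_1<i_2<\cdots\}$ to a set $\{j_1<j_2<\cdots\}$ of the same size is $\sum_t|i_t-j_t|$. This is also the area between the counting functions of the two sets. For $[r]\setminus I$ and $J$, that area is the last sum in \eqref{eq:path}, which proves the first claim.

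The sets $I\cap J=\{l_1<l_2<\cdots\}$ and $[r]\setminus(I\cup J)=\{l'_1<l'_2<\cdots\}$ have the same size, and the last sum in \eqref{eq:path} also equals $\sum_t|l'_t-l_t|$. For fixed $l_t$ and $l'_t$, the least value of \eqref{eq:path} is therefore
\[
\sum_l\min(x_l,y_l)+\sum_t\Big(\max(x_{l_t},y_{l_t})-\min(x_{l'_t},y_{l'_t})+|l'_t-l_t|\Big).
\]
The terms with $l'_t<l_t$ are nonnegative, because $x$ and $y$ are weakly increasing. The others are nonnegative if \eqref{eq:criterion} holds. If \eqref{eq:criterion} fails for a pair $l<l'$, then that single pair gives a value below $\sum_l\min(x_l,y_l)$.
\end{proof}

Minimizing \eqref{eq:path} is a shortest path problem on the states $\big(l,\ \#(I\cap[l])+\#(J\cap[l])\big)$. So $\fpt(R_\delta)$ can be computed with $O(r^2)$ arithmetic operations.

\end{document}
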